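\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[margin=20mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\def\T{{\cal T}}
\def\A{{\cal A}}
\def\LL{{\cal L}}
\def\Q{{\sf Q}}
\def\dimH{\dim_{\cal H}}
\def\Arm{{\rm Arm}}
\def\Cut{{\rm Cut}}
\def\eps{\varepsilon}
\allowdisplaybreaks

\title{Hausdorff dimension of exceptional times\\ for critical oriented percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Hausdorff dimension of the set of times at which critical dynamical oriented percolation on the square lattice has an infinite open path. It equals $1-\beta$, where $\beta$ is the upper critical exponent of the survival probability. We also show that $0<\beta<1$. The proof compares the effect of resampling edges with the effect of raising the parameter. It rests on the box-crossing property of Duminil-Copin, Tassion and Teixeira, and does not assume that critical exponents exist.
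\end{abstract}

\section{Introduction}

In dynamical percolation, introduced by H\"aggstr\"om, Peres and Steif \cite{HPS}, every edge is resampled at rate one. A critical system without infinite clusters may then have one at exceptional times. Such times are absent when the percolation probability grows at most linearly above the critical point \cite{HPS}, and their presence is tied to noise sensitivity in the sense of \cite{BKS}. Schramm and Steif \cite{SS} proved that they exist for site percolation on the triangular lattice. Garban, Pete and Schramm \cite{GPS} showed that their dimension is $31/36$, which is one minus the exponent $5/36$ of the percolation probability. They also proved existence for bond percolation on $\mathbb Z^2$. Tassion and Vanneuville \cite{TV} later gave a proof by differential inequalities.

The purpose of this paper is to solve the dimension problem for oriented percolation in dimension $1+1$. The sites are the points $(x,u)\in\mathbb Z^2$ with $x+u$ even, and $u$ is called the height. Edges lead from $(x,u)$ to $(x\pm1,u+1)$. Under $P_p$ they are open independently with probability $p$. Let $\theta(p)$ be the probability of an infinite open path from the origin, and let $p_c$ be the critical point. Start from $\omega_0\sim P_{p_c}$, resample each edge at the times of its own Poisson process of rate one, and put
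$$\T=\{t\ge0:\ \omega_t\text{ contains an infinite open path from the origin}\}.$$
Since $\theta(p_c)=0$ by \cite{BG}, the set $\T$ has Lebesgue measure zero.

We refer to \cite{Dur} for the classical theory of the model. At the critical point, Duminil-Copin, Tassion and Teixeira \cite{DTT} proved a box-crossing property, and Sakai \cite{Sak} derived hyperscaling from it. The mean-field bound $\theta(p)\ge c(p-p_c)$ is known \cite{AB,DT}. We know of no result in the literature on the existence or the size of $\T$ for this model. The unoriented proofs do not carry over, for two reasons.
\begin{enumerate}
\item[(i)] The algorithmic method of \cite{SS} does not give the sharp dimension. Even for existence, it needs an interface that can be explored locally and a strict inequality for the two-arm exponent (see \cite{RT}).
\item[(ii)] The arguments of \cite{GPS,TV} rely on arm separation and quasi-multiplicativity for the four-arm event, which go back to Kesten \cite{Kes}. That theory uses open circuits, and oriented percolation has none.
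\end{enumerate}

To state our result, define
$$\beta=\limsup_{s\downarrow0}\frac{\log\theta(p_c+s)}{\log s},\qquad
\beta_*=\liminf_{s\downarrow0}\frac{\log\theta(p_c+s)}{\log s}.$$

\begin{thm}\label{thm:main}
We have $0<\beta_*\le\beta<1$, and the following statements hold.
\begin{itemize}
\item[\rm(1)] Almost surely, $\dimH\T=1-\beta$.
\item[\rm(2)] Let $E\subset[0,\infty)$ be compact. If $\dimH E>\beta$, then $\T\cap E\ne\emptyset$ with positive probability. If $\dimH E<\beta_*$, then $\T\cap E=\emptyset$ almost surely.
\end{itemize}
\end{thm}

By countable stability, (1) also holds for the times with an infinite path from some site. The inequality $\beta<1$ is the oriented counterpart of a theorem of Kesten and Zhang \cite{KZ}. We do not prove that $\beta_*=\beta$, and we do not compute $\beta$. Series expansions \cite{Jen} suggest $\beta\approx0.2765$, which would give the dimension $0.7235$.

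Let us explain how we deal with (i) and (ii). We follow one quantity through the scales, namely the probability that noise turns a box from well crossed to blocked. We show that it grows like the expected number of pivotal edges. Open paths are nearly vertical, so the edges that have to be opened and those that have to be closed lie in different parts of the box. Thus the Harris inequality suffices for gluing. A single use of Reimer's inequality takes the place of arm separation. The growth estimate is uniform over the near-critical window, so it can be combined with Russo's formula without any stability theorem for four-arm probabilities. We pass from this estimate to decorrelation by a coarse-grained Fourier argument that combines ideas from \cite{SS} and \cite{GPS}. Finally, following Hawkes \cite{Haw}, we read off the dimension by testing $\T$ against the range of an independent stable subordinator.

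Section \ref{sec:pre} contains preliminaries. Section \ref{sec:noise} proves the noise sensitivity estimates. In Section \ref{sec:dim} we relate them to $\theta$ and prove Theorem \ref{thm:main}. Appendix \ref{app:box} extends the box-crossing property to the form we need. Appendix \ref{app:piv} gives a lower bound on the number of pivotal edges, which is used only to prove $\beta<1$.

We end with some notation. The letters $c$ and $C$ denote absolute positive constants, which may change from line to line. We write $f\preceq g$ if $f\le C'g$, where $C'$ may depend on parameters that have been fixed, but not on $p$, $t$ or the scales. Events are identified with their indicators. The edges of a rectangle are those with both endpoints in it. All paths are oriented. We often use the fact that two paths which exchange their horizontal order have a common site.

\section{Preliminaries}\label{sec:pre}

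\subsection{Noise and Fourier expansion}

A pair $(\omega,\omega')$ is \emph{$t$-noised on} an edge set $F$ if $\omega\sim P_p$ and $\omega'$ is obtained by resampling each edge of $F$ with probability $1-e^{-t}$. Put $T_t^Ff=E[f(\omega')\mid\omega]$. We omit $F$ when it contains all edges. If $f$ depends on finitely many edges, let $\hat f(S)$ be its coefficients in the orthonormal product basis of $L^2(P_p)$. Then $T^F_t$ multiplies $\hat f(S)$ by $e^{-t|S\cap F|}$. For a pair that is $t$-noised on all edges, put
$$\Q_{p,t}(f)=E[f(\omega)f(\omega')]=\|T_{t/2}f\|_2^2=\sum_S\hat f(S)^2e^{-t|S|}.$$
This is nonincreasing in $t$. For an increasing event it is nondecreasing in $p$. We also have:
\begin{equation}\label{eq:mono}
\begin{gathered}
\text{if $U$ is increasing and $D$ is decreasing, then $P(\omega\in U,\ \omega'\in D)$}\\
\text{is nondecreasing in the resampling probability of each edge.}
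\end{gathered}
\end{equation}
Indeed, the derivative for the edge $e$ is $-p(1-p)E[\nabla_eU(\omega)\nabla_eD(\omega')]\ge0$. Here $\nabla_e$ is the value with $e$ open minus the value with $e$ closed.

The next lemma is the revealment theorem of \cite{SS}, with cells in place of bits. We recall its proof.

\begin{lem}\label{lem:SS}
Partition the edges into cells. Suppose that a randomized algorithm determines $f$ by revealing whole cells, and that it reveals each cell of a family ${\cal B}$ with probability at most $\zeta$. For $q\ge1$, let ${\cal S}_q$ consist of the edge sets that meet exactly $q$ cells, all of them in ${\cal B}$. Then $\sum_{S\in{\cal S}_q}\hat f(S)^2\le q\zeta\|f\|_2^2$.
\end{lem}

\begin{proof}
Let $g$ be the part of $f$ indexed by ${\cal S}_q$, and let ${\cal G}$ be generated by the run of the algorithm. Then $\|g\|_2^2=E[fg]\le\|f\|_2\|E[g\mid{\cal G}]\|_2$. Fixing the revealed cells does not change the coefficients of $g$ at those $S\in{\cal S}_q$ that avoid them. Hence $E\,{\rm Var}(g\mid{\cal G})\ge(1-q\zeta)\|g\|_2^2$, that is, $\|E[g\mid{\cal G}]\|_2^2\le q\zeta\|g\|_2^2$.
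\end{proof}

\subsection{Box-crossing estimates}

An open path inside a rectangle can cross it vertically, from left to right, or from right to left. The last two crossings are called horizontal. We derive the following statement from \cite{DTT} in Appendix \ref{app:box}.

\begin{prop}\label{prop:box}
There are an integer $b\ge8$, even integers $m_j=m_0b^j$ and $w_j$ with $4w_j\le w_{j+1}\le bw_j$, and constants $x_0,c_0>0$ with the following property. Put
\begin{align*}
Y_j&=\{(-\infty,0]\times\{0\}\to[0,\infty)\times\{3m_j\}\},\\
Y_j'&=\{[-3x_0w_j,3x_0w_j]\times\{0\}\to\mathbb Z\times\{m_j\}\}.
\end{align*}
Call $(p,k)$ \emph{admissible} if $p\ge p_c$ and $P_p(f)\le P_{p_c}(f)+c_0$ for all $f\in\{Y_j,Y_j':j\le k\}$. Then every admissible pair has $p\le1-c$. Moreover, for each $\lambda\ge1$ there are $c(\lambda)>0$ and $j(\lambda)$ such that the following holds when $(p,k)$ is admissible and $j\le k$. If the width and height of a rectangle are within a factor $\lambda$ of $w_j$ and $m_j$, then each of its crossing probabilities under $P_p$ is at most $1-c(\lambda)$, and it is at least $c(\lambda)$ if $j\ge j(\lambda)$.
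\end{prop}

Note that $(p_c,k)$ is admissible for all $k$, and that the lower bounds extend to all $p\ge p_c$. By enlarging $m_0$, we may assume that the lower bounds hold from $j=0$ on for the fixed shapes used in this section.

Let $K\ge4$ be a multiple of $4$. A site $z$ is \emph{fast at scale $j$} if one of the two rectangles
$$z+\bigl(\pm[Kw_j/4,Kw_j/2]\bigr)\times[-3m_j,3m_j]$$
is crossed horizontally. Otherwise it is \emph{slow}. Such a crossing passes through $K/4$ edge-disjoint strips of width $w_j$. So, for admissible $(p,k)$ and $j\le k$,
\begin{equation}\label{eq:fast}
P_p(z\text{ is fast at scale }j)\le Ce^{-cK}.
\end{equation}
For fixed $z$ these events depend on disjoint edge sets, and hence they are independent.

\subsection{One-arm events}\label{sub:arm}

Let $B_j=[-w_j,w_j]\times[-m_j,m_j]$. For $i<k$, let $A(i,k)$ be the event that an open path leads from $B_i$ to $\partial B_k$. It depends only on the edges of $B_k$ that are not edges of $B_i$, and we call this edge set the annulus. Put $a(i,k)=P_{p_c}(A(i,k))$ and $a(i,i)=1$. Let $\{0\to n\}$ be the event that an open path from the origin reaches height $n$, and put $\alpha(n)=P_{p_c}(0\to n)$.

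We shall use the following substitute for a circuit. Write $w=w_j$ and $m=m_j$. A \emph{frame} around $B_j$ consists of
\begin{itemize}
\item vertical crossings of $[-2w,-w]\times[-2m,3m]$ and of $[w,2w]\times[-2m,3m]$;
\item left-right crossings of $[-2w,2w]\times[-2m,-m]$ and of $[-2w,2w]\times[m,2m]$;
\item a right-left crossing of $[-2w,2w]\times[2m,3m]$.
\end{itemize}
The left vertical crossing is the \emph{spine}. We may prolong it by using a taller rectangle. A frame has probability at least $c$. An open path from $B_j$ to $\partial B_{j+1}$ either meets one of the vertical crossings at a height in $[-m,2m]$, or meets the middle horizontal crossing between them. In both cases it contains a site that can be reached from the bottom of the spine and from which the top of the spine can be reached.

For an integer $\ell\ge1$ and $j\ge3$, put $z=((\ell+3)w_j,4m_j)$. An \emph{$\ell$-link at scale $j$} consists of
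\begin{itemize}
\item a frame around $B_{j-3}$, with its spine prolonged up to height $m_j/2$;
\item a frame around $z+B_j$, with its spine prolonged down to height $0$;
\item a left-right crossing of $[-w_j,(\ell+2)w_j]\times[m_j/4,m_j/2]$.
\end{itemize}
The last crossing leads from the first spine to the second. Thus a link joins every open path from $B_{j-3}$ to $\partial B_{j-2}$ to every open path from $z+B_j$ to $z+\partial B_{j+1}$.

\begin{lem}\label{lem:arm}
There is $c_1>0$ such that, for $i\le j\le k$,
\begin{itemize}
\item[\rm(1)] $c\,a(i,j)a(j,k)\le a(i,k)\le a(i,j)a(j,k)$;
\item[\rm(2)] $a(i,k)\ge cb^{-(k-i)/2}$, and $P_p(A(i,k))\le Cb^{-c_1(k-i)}$ if $(p,k)$ is admissible;
\item[\rm(3)] $c\,a(0,k)\le\alpha(m_k)\le a(0,k)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The upper bound follows from independence. Clearly $a(i,i+1)\ge c$. A frame around $B_{k-1}$ with a prolonged spine and the Harris inequality give $a(i,k+1)\ge c\,a(i,k)$. Let $i+3\le j\le k-1$ and use a $1$-link at scale $j$. Since $B_k\subset z+B_{k+1}$, we get
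$$a(i,k)\ge c\,a(i,j-2)a(j,k+1)\ge c\,a(i,j)a(j,k).$$
The remaining values of $j$ follow from the case $j=i+3$, monotonicity, and the first two bounds.

(2) A vertical crossing of $B_k$ passes height $0$ in one of at most $Cb^{k-i}$ intervals of length $2w_i$. Its parts above and below that height use disjoint edges. Reflecting the heights and reversing the edges preserves the model, so $c\le Cb^{k-i}a(i,k)^2$. Next, a path realizing $A(j,j+1)$ crosses a lateral strip of the annulus horizontally or its top strip vertically. So Proposition \ref{prop:box} and the Harris inequality give $P_p(A(j,j+1))\le1-c$. Multiply these bounds over $j$.

(3) The upper bound is clear. For the lower bound, open a bounded set of edges so that the origin reaches every site of a translate $z+B_0$. Add a translate of $A(0,k)$ and a frame around $z+B_{k-1}$ with a prolonged spine.
\end{proof}

\subsection{Four-arm events}

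A \emph{connection event} is an event $f=\{I\to O\text{ in }\Omega\}$, with source $I$, target $O$ and domain $\Omega$. A rectangle \emph{fits} $f$ if it lies in $\Omega\setminus(I\cup O)$. It is \emph{pivotal} if $f$ holds when all its edges are made open and fails when they are all made closed. This depends only on the other edges.

Let $\A(i,k)$ be the event that the annulus between $B_i$ and $B_k$ contains an open path $\gamma^-$ from $\partial B_k$ to $B_i$ and an open path $\gamma^+$ from $B_i$ to $\partial B_k$ such that no open path in the annulus leads from a site of $\gamma^-$ to a site of $\gamma^+$. If $z+B_i$ is pivotal for $f$ and $z+B_k$ fits $f$, then the translate of $\A(i,k)$ by $z$ occurs. With $v_j=w_jm_j$ and $\pi(i,i)=1$, define
$$\pi(i,k)=P_p(\A(i,k)),\qquad \Pi(i,k)=\frac{v_k}{v_i}\,\pi(i,k),\qquad \Pi_p^*(k)=\max_{j\le k}\Pi(0,j).$$
Passing to subpaths shows that $\A(i,k)\subset\A(i,j)\cap\A(j,k)$. Therefore
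\begin{equation}\label{eq:sub}
\Pi(i,k)\le\Pi(i,j)\Pi(j,k),\qquad \Pi_p^*(k)\le b^{2(k-j)}\Pi_p^*(j),\qquad i\le j\le k.
\end{equation}
The translates of $B_i$ by $2w_i\mathbb Z\times2m_i\mathbb Z$ partition the edges. We call them the $i$-cells.

\begin{lem}\label{lem:spec}
For $L\ge3$ and $\kappa>0$ there is an integer $r$ with the following property. Let $(p,k)$ be admissible and $i<k-r$. Then there are a connection event $f$ with
$$A(k-L,k)\subset f\subset A(k-L+1,k-1)$$
and a family ${\cal B}$ of $i$-cells in $B_k$ such that $z+B_{k-r}$ fits $f$ whenever $z+B_i\in{\cal B}$, and
\begin{equation}\label{eq:spec}
\sum_{S\ne\emptyset}\hat f(S)^2e^{-t|S|}\le\kappa+Cn^2b^{-c_1(k-r-i)}+\frac1n\sum_{B\in{\cal B}}\Q_{p,t}(B\text{ is pivotal})
\end{equation}
for all $t\ge0$ and $n>0$.
\end{lem}

\begin{proof}
Let the inner box grow from $B_{k-L}$ to $B_{k-L+1}$, and the outer box shrink from $B_k$ to $B_{k-1}$, in $\lceil1/\kappa\rceil$ nearly equal steps. The events that an open path leads from the inner box to the boundary of the outer box increase along this sequence. So two consecutive events $f\subset f'$ satisfy $P_p(f'\setminus f)\le\kappa$. Let $G$ be the annulus of $f'$, and let ${\cal B}$ consist of the $i$-cells that contain an edge of $G$. The claim about fitting holds if $r$ is large in terms of $L$ and $\kappa$.

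Let $\nu(S)$ be the number of cells of ${\cal B}$ met by $S$. We split the sum in \eqref{eq:spec} into three parts. The sets $S\not\subset G$ contribute at most $\|f-f'\|_2^2\le\kappa$.

Next, determine $f$ by exploring the cluster of its source, one cell at a time. A cell $z+B_i\in{\cal B}$ is revealed only if an open path leads to it from $z+\partial B_{k-r}$. By reflection and Lemma \ref{lem:arm}(2), this has probability at most $Cb^{-c_1(k-r-i)}$. By Lemma \ref{lem:SS}, the nonempty sets $S\subset G$ with $\nu(S)\le n$ contribute at most the second term.

Finally, let $E_B$ denote averaging over the edges of $B$. Since $|f-E_Bf|\le1_{\{B\text{ is pivotal}\}}$,
$$\sum_S\nu(S)\hat f(S)^2e^{-t|S|}=\sum_{B\in{\cal B}}\Q_{p,t}(f-E_Bf)\le\sum_{B\in{\cal B}}\Q_{p,t}(B\text{ is pivotal}).$$
This bounds the contribution of the sets with $\nu(S)>n$.
\end{proof}

\begin{cor}\label{cor:many}
There is an absolute constant $r_0$ such that $\Pi(i,j)\ge cb^{c_1(j-i)/2}$ whenever $i\le j$ and $(p,j+r_0)$ is admissible.
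\end{cor}

\begin{proof}
For $L=3$, the event in Lemma \ref{lem:spec} has variance at least $c$. Take $\kappa$ to be a third of this bound, and let $r_0$ be the corresponding $r$. Apply \eqref{eq:spec} with $k=j+r_0$, $t=0$, and $n$ a small constant multiple of $b^{c_1(j-i)/2}$. This gives $cn\le\sum_BP_p(B\text{ is pivotal})\le C(v_k/v_i)\pi(i,j)$.
\end{proof}

\section{Noise sensitivity of arm events}\label{sec:noise}

Throughout this section $(p,k)$ is admissible and all scales are at most $k$. Fix $\delta>0$, smaller than a suitable absolute constant. By \eqref{eq:fast}, we can choose $K=K(\delta)$ so that
\begin{equation}\label{eq:K}
2P_p(z\text{ is fast at scale }j)\le b^{-4/\delta}.
\end{equation}
Fix $j_0=j_0(\delta)\ge1$ so that the lower bounds of Proposition \ref{prop:box} hold from scale $j_0$ on for the $K$-dependent shapes below.

\subsection{Switching probability and gluing}

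Let $R_j=[-2Kw_j,2Kw_j]\times[-2m_j,2m_j]$. We name its parts as follows:
\begin{itemize}
\item the \emph{column} is $\{|x|\le Kw_j\}$, and the two \emph{flanks} are $\{\pm x\ge Kw_j\}$;
\item the \emph{slab} is $\{|u|\le m_j\}$;
\item the column consists of the \emph{centre}, where $|u|\le m_j$, and the two \emph{caps}, where $\pm u\ge m_j$.
\end{itemize}
The edges of $R_j$ are partitioned among the centre, the caps and the flanks. Let $X_j$ and $\tilde X_j$ be the connection events that the slab and the column, respectively, are crossed vertically. Define
\begin{align*}
U&=\tilde X_j\cap\{\text{each cap is crossed horizontally in both directions}\},\\
D&=X_j^c\cap\{\text{neither flank is crossed horizontally}\}.
\end{align*}
The \emph{switching probability} is
$$\phi_t(j)=P(\omega\in U,\ \omega'\in D),\quad\text{where $(\omega,\omega')$ is $t$-noised on the column.}$$
It is continuous and nondecreasing in $t$, and $\phi_0(j)=0$.

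Let $R$ be a translate of $R_j$ that fits a connection event $f$, and write $U(R)$ and $D(R)$ for the translated events. Let $\Arm(f,R)$ be the event that the domain of $f$ contains an open path from the source which ends with a vertical crossing of the lower cap, and an open path to the target which begins with a vertical crossing of the upper cap. Let $\Cut(f,R)$ be the event that $f$ fails when all edges of the column are made closed. Inside $R$, the first event depends only on the caps and is increasing. The second depends only on the flanks and is decreasing.

\begin{lem}\label{lem:glue}
Let $R=z+R_j$ fit $f$.
\begin{itemize}
\item[\rm(1)] $U(R)\cap\Arm(f,R)\subset f$ and $D(R)\cap\Cut(f,R)\subset f^c$.
\item[\rm(2)] If $i<j$, $z+B_i$ is pivotal for $f$ and $z$ is slow at scale $j$, then $\Arm(f,R)\cap\Cut(f,R)$ occurs.
\item[\rm(3)] Let $G\ge0$ be a function that does not depend on the centre, is increasing on the caps, and is decreasing on the flanks. If $(\omega,\omega')$ is $t$-noised on the column, then
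$$E[G(\omega);\ \omega\in U(R),\ \omega'\in D(R)]\ge\phi_t(j)\,E[G].$$
\end{itemize}
\end{lem}

\begin{proof}
(1) Two vertical crossings of a cap either meet or lie side by side. In the second case, the horizontal crossings lead from each of them to the other. So we can pass from the lower arm to the crossing of the column, and then to the upper arm. On $\Cut(f,R)$, a path realizing $f$ uses the column. If no flank is crossed horizontally, then the path enters $R$ at the bottom and leaves it at the top. Hence it crosses the slab, which $D(R)$ forbids.

(2) Open $z+B_i$ and take a path realizing $f$. It meets $z+B_i$. Since $z$ is slow, the path stays in the column at all heights of $R$. This gives the two arms. The event $\Cut(f,R)$ holds because the column contains $z+B_i$.

(3) Condition on the edges outside $R$ and on both configurations in the centre. Both factors are then functions of $\omega$ on the caps and flanks, increasing on the former and decreasing on the latter. The Harris inequality applies after reversing the order on the flanks. The conditional mean of $G$ depends only on the outside, and that of the indicator depends only on the centre. These two are independent.
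\end{proof}

\subsection{Lower bound for the switching probability}

The main estimate of this section is the following.

\begin{prop}\label{prop:growth}
For $j_0\le j\le k$ and $0<t\le1$,
$$\phi_t(j)\succeq\min\{1,\ t\,b^{-C\delta j}\,\Pi_p^*(j)\}.$$
The implicit constant depends only on $\delta$.
\end{prop}

The proof needs three lemmas. In all of them, the implicit constants depend only on $\delta$. If $R$ fits both $X_l$ and $\tilde X_l$, we write $W_l(R)=\Arm(\tilde X_l,R)\cap\Cut(X_l,R)$.

\begin{lem}\label{lem:rec}
Let $l>j\ge j_0$, and let $R^1,\dots,R^n$ be disjoint translates of $R_j$ that fit $X_l$ and $\tilde X_l$. Then, for $0\le q\le\phi_t(j)$,
$$\phi_t(l)\succeq q\sum_{s=1}^nP_p(W_l(R^s))-n(n-1)q^2.$$
\end{lem}

\begin{proof}
Let the pair be $t$-noised on the column of $R_l$. Condition on its centre, and use the Harris inequality to add the requirements on the caps and flanks. This gives
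$$\phi_t(l)\succeq P(\omega\in\tilde X_l,\ \omega'\notin X_l).$$
Choose $t'\le t$ with $\phi_{t'}(j)=q$. By \eqref{eq:mono}, the last probability does not increase if the pair is instead $t'$-noised on the columns of the $R^s$ only. The events $F_s=\{\omega\in U(R^s),\ \omega'\in D(R^s)\}$ are then independent and have probability $q$. Put $F_s'=F_s\cap\{\omega\in\tilde X_l,\ \omega'\notin X_l\}$. By \eqref{eq:mono} again, $P(F'_s)$ does not increase if we remove the noise outside $R^s$. Lemma \ref{lem:glue}(1) and (3) then give $P(F_s')\ge qP_p(W_l(R^s))$. Since $P(F_s'\cap F'_{s'})\le q^2$ for $s\ne s'$, the Bonferroni inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:ext}
For $l>j\ge j_0$, we have $\phi_t(l)\succeq b^{-C(l-j)}\phi_t(j)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:rec} with $n=1$, it suffices to show that $P_p(W_l(R_j))\succeq b^{-C(l-j)}$.

For $j\le i\le l$, require a vertical crossing of $[-w_i/4,w_i/4]\times[m_i,2m_{i+1}]$ and both horizontal crossings of $[-w_i/4,w_i/4]\times[m_i,2m_i]$. Require the same at negative heights. These crossings give $\Arm(\tilde X_l,R_j)$.

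For each $i\ge j$ with $w_i\le2Kw_l$, consider the heights $|u|\le\min\{m_i,m_l\}$. At these heights, forbid horizontal crossings of the strips $[w_i/2,w_i]$ and $[w_{i+1},2w_{i+1}]$, and vertical crossings of the strip $[w_i/2,2w_{i+1}]$. Do the same on the left side. Then every crossing of the slab of $R_l$ has $|x|<w_j$ at height $0$. This gives $\Cut(X_l,R_j)$.

The two families of requirements concern disjoint edges. Each scale $i\le l$ costs an absolute factor, and the scales $i>l$ together cost a factor that depends only on $K$.
\end{proof}

The third lemma replaces arm separation. It uses Reimer's inequality \cite{Rei}, which states that $P_p(F\circ F')\le P_p(F)P_p(F')$ for any two events depending on finitely many edges. Here $F\circ F'$ means that the two events can be certified on disjoint edge sets. For an integer $J$ we write $J'=\lceil\delta J\rceil$.

\begin{lem}\label{lem:sep}
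Let $J$ be large in terms of $\delta$, and let $j_0\le i\le k-2J$. There are scales $j\in(i,i+J']$ and $l\in(i+J-2J',i+J-J']$ such that
$$P_p(W_l(z+R_j))\succeq J^{-2}\pi(i,i+J)$$
for every site $z\in[-w_l,w_l]\times[-m_l/2,m_l/2]$.
\end{lem}

\begin{proof}
By \eqref{eq:K}, a site is fast at $J'$ given scales with probability at most $b^{-4J}$. On the other hand, $\pi(i,i+J)\ge b^{-2J}$ by Corollary \ref{cor:many}. Hence there are $j$ and $l$ in the stated ranges such that the event
$$F=\{\text{the translate of $\A(i,i+J)$ by $z$ occurs, and $z$ is slow at scales $j$ and $l$}\}$$
has probability at least $\pi(i,i+J)/(2J^2)$. Since $J$ is large, $R_l\subset z+B_{i+J}$. On $F$, slowness keeps $\gamma^\pm$ in the column of $R_l$ at the heights of $R_l$, and in the column of $z+R_j$ at the heights of that box. So $F\subset\Arm(\tilde X_l,z+R_j)$.

Let $F'$ be the event that the part of the slab of $R_l$ above height $3m_l/4$, or its part below height $-3m_l/4$, is crossed vertically. By Proposition \ref{prop:box} and the Harris inequality, $1-P_p(F')\succeq1$. We claim that
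$$F\setminus\Cut(X_l,z+R_j)\subset F\circ F'.$$
Indeed, on the left-hand event the slab has an open crossing $\sigma$ that uses no edge of $z+B_i$. Let $\sigma^-$ and $\sigma^+$ be its parts below $-3m_l/4$ and above $3m_l/4$. If $\sigma^-$ met $\gamma^-$ and $\sigma^+$ met $\gamma^+$, then $\sigma$ would lead from $\gamma^-$ to $\gamma^+$ inside the annulus. This is excluded. Also, for reasons of height, $\sigma^-$ cannot meet $\gamma^+$, and $\sigma^+$ cannot meet $\gamma^-$. So one of $\sigma^\pm$ is disjoint from $\gamma^-\cup\gamma^+$, and it certifies $F'$. The edges of $\gamma^\pm$ together with all closed edges certify $F$. This proves the claim.

Reimer's inequality now gives $P_p(F\cap\Cut(X_l,z+R_j))\ge(1-P_p(F'))P_p(F)$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:growth}}]
Put $\Phi(i)=\min_{i<j\le i+J'}\phi_t(j)$ and $q_0=b^{-4J}/2$. Let $i$, $j$ and $l$ be as in Lemma \ref{lem:sep}. Among the boxes $z+R_j$ of that lemma we can choose $n$ disjoint ones, where $v_l/v_j\preceq n\le b^{2J}$. The sum $\Sigma$ of their probabilities $P_p(W_l(z+R_j))$ satisfies
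$$\Sigma\succeq J^{-2}b^{-6J'}\Pi(i,i+J).$$
By Corollary \ref{cor:many}, $\Sigma\ge1$ if $\delta$ is small and $J$ is large. Lemma \ref{lem:rec} with $q=\min\{\Phi(i),q_0\}$ then gives $\phi_t(l)\succeq q\Sigma$. By Lemma \ref{lem:ext}, $\Phi(i+J)\succeq b^{-CJ'}\phi_t(l)$. None of the implicit constants depends on $J$. So, using Corollary \ref{cor:many} once more, we can fix $J=J(\delta)$ such that
\begin{equation}\label{eq:step}
\Phi(i+J)\ge\lambda_i\min\{\Phi(i),q_0\},\qquad\text{where }\lambda_i:=b^{-C\delta J}\Pi(i,i+J)\ge1.
\end{equation}

For $j_0\le j\le j_0+J$ we have $\phi_t(j)\succeq t$. To see this, let $\omega$ consist, inside $R_j$, of one vertical crossing of the column and four horizontal crossings of the caps. Let $\omega'$ be obtained by closing one open edge of the centre. This proves the proposition for these $j$, and it shows that $\Phi(j_0)\succeq t$.

Now let $j>j_0+J$. Put $i_s=j_0+sJ$, and choose $s$ with $i_s+J\le j<i_s+2J$. Iterating \eqref{eq:step} gives
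$$\Phi(i_s)\succeq\min\{1,\ t\lambda_{i_0}\cdots\lambda_{i_{s-1}}\}.$$
All the factors are at least one. So \eqref{eq:sub} yields
$$\lambda_{i_0}\cdots\lambda_{i_{s-1}}\ge b^{-C\delta j}\max_{s'\le s}\Pi(j_0,i_{s'})\succeq b^{-C\delta j}\Pi_p^*(j).$$
Finally, $\phi_t(j)\succeq\Phi(i_s)$ by Lemma \ref{lem:ext}.
\end{proof}

\subsection{Decorrelation in annuli}

We now show that a switching probability bounded away from zero forces decorrelation at larger scales.

\begin{prop}\label{prop:dec}
There is an absolute constant $C_1$ with the following property. For each $L\ge4$ there is $k_0=k_0(\delta,L)\ge L$ such that, if $k\ge k_0$, $0<t\le1$ and $t\,\Pi_p^*(k)\ge b^{C_1\delta k}$, then
$$\Q_{p,t}(A(k-L,k))\le2P_p(A(k-L+1,k-1))^2.$$
\end{prop}

We need one more lemma.

\begin{lem}\label{lem:disj}
If ${\cal R}$ is a family of disjoint translates of $R_j$ that fit a connection event $f$, then
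$$\phi_t(j)\sum_{R\in{\cal R}}\Q_{p,t}(\Arm(f,R)\cap\Cut(f,R))\le2.$$
\end{lem}

\begin{proof}
Fix $R\in{\cal R}$ and put $F=\Arm(f,R)\cap\Cut(f,R)$. Let $\omega\in U(R)$ and $\omega'\in D(R)$ agree off the column. If $\Cut(f,R)$ fails, then $f(\omega)=f(\omega')=1$. If it holds, then Lemma \ref{lem:glue}(1) gives $f(\omega')=0$ and $f(\omega)\ge F(\omega)$. In both cases,
$$f(\omega)-f(\omega')\ge F(\omega).$$
This holds for every configuration outside $R$. So it remains true when $f$ and $F$ are replaced by $g=T_{t/2}^{R^c}f$ and $G=T_{t/2}^{R^c}F$, where $R^c$ is the set of edges not in $R$.

Take a pair that is $t$-noised on the column, and apply Lemma \ref{lem:glue}(3) to $G^2$. We obtain
$$E[(g(\omega)-g(\omega'))^2]\ge\phi_t(j)\|G\|_2^2\ge\phi_t(j)\Q_{p,t}(F).$$
The left-hand side is at most $2\sum_S\hat f(S)^2e^{-t|S\setminus R|}(1-e^{-t|S\cap R|})$. For fixed $S$, the factor $e^{-t|S\setminus R|}(1-e^{-t|S\cap R|})$ is the probability that, under $t$-noise on all edges, the resampled part of $S$ is nonempty and lies in $R$. These events are disjoint for different $R\in{\cal R}$, so the factors sum to at most one.
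\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:dec}}]
By Lemma \ref{lem:arm}(2), we can choose $\kappa>0$ with $2\kappa\le\inf_ka(k-L,k)^2$. Let $r$ be given by Lemma \ref{lem:spec}. For a large integer $J$ to be chosen below, put $i=k-r-J$, and take $f$ and ${\cal B}$ from that lemma.

Let $C_1$ exceed the constant $C$ of Proposition \ref{prop:growth} by one. If $k$ is large in terms of $\delta$, $r$ and $J$, then that proposition and \eqref{eq:sub} give $\phi_t(j)\succeq1$ for $i\le j\le k$. The constant here depends only on $\delta$.

Let $(\omega,\omega')$ be $t$-noised on all edges, and let $z+B_i\in{\cal B}$. By \eqref{eq:K}, outside an event of probability $b^{-4J}$ there is $j\in(i,i+J']$ such that $z$ is slow at scale $j$ in both configurations. The box $z+R_j$ fits $f$ when $J$ is large. So Lemma \ref{lem:glue}(2) gives
$$\Q_{p,t}(z+B_i\text{ is pivotal})\le b^{-4J}+\sum_{i<j\le i+J'}\Q_{p,t}\bigl(\Arm(f,z+R_j)\cap\Cut(f,z+R_j)\bigr).$$
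We have $|{\cal B}|\preceq b^{2J}$. For each $j$, the boxes $z+R_j$ split into $\preceq b^{2J'}$ families of disjoint boxes. By Lemma \ref{lem:disj}, the last sum in \eqref{eq:spec} is therefore $\preceq J'b^{2J'}$, with a constant independent of $J$.

Take $n=b^{c_1J/3}$ in \eqref{eq:spec}. Since we may assume $\delta<c_1/6$, we can fix $J$ so large that the right-hand side is at most $2\kappa$. Then
$$\Q_{p,t}(A(k-L,k))\le\Q_{p,t}(f)\le P_p(f)^2+2\kappa\le2P_p(A(k-L+1,k-1))^2.\qedhere$$
\end{proof}

\section{Hausdorff dimension of exceptional times}\label{sec:dim}

\subsection{Two-time estimates}

Put $Q_t(n)=\Q_{p_c,t}(0\to n)$. This is the probability that $\{0\to n\}$ occurs both at time $0$ and at time $t$.

\begin{thm}\label{thm:corr}
The following bounds hold uniformly in $n\ge1$ and $0<t\le1-p_c$.
\begin{itemize}
\item[\rm(1)] For each $\eps>0$, $\displaystyle Q_t(n)\preceq\frac{t^{-\eps}}{\theta(p_c+t^{1+\eps})}\,\alpha(n)^2$.
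\item[\rm(2)] For some $\eta\in(0,1)$, $Q_t(n)\preceq t^{-1+\eta}\alpha(n)^2$.
\end{itemize}
\end{thm}

We need two lemmas. The first bounds the derivative in Russo's formula, including the contribution of the edges near the source and the target.

\begin{lem}\label{lem:russo}
Let $(p,k)$ be admissible. Let $f$ be a connection event in the whole lattice, with source at height $0$ and target at height $h\le3m_k$, that depends only on edges with $|x|\le Cm_k$. Then
$$\sum_eP_p(e\text{ is pivotal for }f)\preceq b^{3\delta k}\,\Pi_p^*(k).$$
\end{lem}

\begin{proof}
Let $N(u)$ be the part of the sum over the edges that start at height $u$. Put $d=\min\{u,h-u\}$ and $J'=\lceil\delta k\rceil$. At most one of these edges is both open and pivotal, so $N(u)\le1/p$. Thus the heights with $d<3m_{j_0+J'}$ contribute $\preceq b^{J'}$.

For any other height, choose $i\ge j_0$ with $3m_{i+J'}\le d<3m_{i+J'+1}$. Take a row of sites $z$ at height $u$ with spacing $w_i$. Suppose that an edge starting at $y$ is pivotal, and let $z$ be the point of the row nearest to $y$. Then the translate of $\A(0,i-1)$ by $y$ occurs, and $z+B_i$ is pivotal. These two events are independent, so
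$$N(u)\le Cw_i\,\pi(0,i-1)\sum_zP_p(z+B_i\text{ is pivotal})\le\frac{Cb^{J'}\Pi_p^*(k)}{d}\sum_zP_p(z+B_i\text{ is pivotal}).$$
Only $Cm_k$ sites $z$ matter. By \eqref{eq:K} and Lemma \ref{lem:glue}(2), the last sum is at most
$$Cm_kb^{-4k}+\sum_{i<j\le i+J'}\ \sum_zP_p\bigl(\Arm(f,z+R_j)\cap\Cut(f,z+R_j)\bigr).$$
Intersect each of these events with $U(z+R_j)$ and with the event that neither flank is crossed horizontally. As in Lemma \ref{lem:glue}(3), this costs only a constant factor. On the smaller event, $f$ holds and every path realizing it passes height $u$ inside $z+R_j$. For fixed $j$, this can happen for $\preceq b^{J'}$ sites $z$ simultaneously. Hence $N(u)\preceq J'b^{2J'}\Pi^*_p(k)/d$. Summing over $u$ gives the result.
\end{proof}

For $t\le1/2$, let $i^*=i^*(t)$ be the least integer with $a(0,i^*)\le t^2$. By Lemma \ref{lem:arm}(2), $i^*\le C\log(1/t)$.

\begin{lem}\label{lem:prod}
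Fix $L\ge4$ and $k_0\ge L$, and let $C_2$ be an absolute constant. Suppose that $i\le i^*$ and
\begin{equation}\label{eq:ann}
\Q_{p_c,t}(A(k-L,k))\le C_2\,a(k-L,k)^2
\end{equation}
whenever $\max\{i,k_0\}<k\le i^*$. Then $Q_t(n)\preceq t^{-C/L}\alpha(n)^2/a(0,i)$ for all $n$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:arm}, it suffices to treat $n=m_k$, with $a(0,k)$ in place of $\alpha(n)$. We first claim that
\begin{equation}\label{eq:inner}
\Q_{p_c,t}(A(0,k))\preceq t^{-C/L}a(0,k)^2/a(0,i),\qquad k\le i^*.
\end{equation}
For $k\le\max\{i,k_0\}$ this follows by bounding the left-hand side by $a(0,k)$. Otherwise, cut the scales between $\max\{i,k_0\}$ and $k$ into blocks of length $L$ and a shorter remainder. The corresponding annuli are independent. Use the bound $a(0,i)$ below scale $i$ and \eqref{eq:ann} on each block. By Lemma \ref{lem:arm}(1), the product is $\preceq C^{k/L}a(0,k)^2/a(0,i)$. This proves \eqref{eq:inner}.

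Now let $k>i^*$, and let $f$ be the event that an open path leads from $B_{i^*}$ to height $m_k$. It is independent of the edges of $B_{i^*}$, and $P_{p_c}(f)\le a(i^*,k)$. To determine $f$, choose a height $u\in[m_k/2,m_k]$ uniformly. Among the finitely many relevant edges, explore all open paths that start at height $u$, and explore backwards all open paths that end there. An edge at vertical distance $d$ from that height is revealed with probability at most $\alpha(d)$. By Lemma \ref{lem:arm}, each edge is thus revealed with probability at most
$$\frac C{m_k}\sum_{l\le k}m_l\,a(0,l)\le Ca(0,k)\le Ct^2a(i^*,k).$$
Lemma \ref{lem:SS}, with single edges as cells, gives
$$\Q_{p_c,t}(f)\le a(i^*,k)^2\Bigl(1+Ct^2\sum_{q\ge1}qe^{-tq}\Bigr)\le Ca(i^*,k)^2.$$
Since $Q_t(m_k)\le\Q_{p_c,t}(A(0,i^*))\,\Q_{p_c,t}(f)$, we conclude by \eqref{eq:inner} and Lemma \ref{lem:arm}(1).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:corr}}]
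Since $Q_t(n)$ is nonincreasing in $t$, we may assume that $t$ is small. We split the proof into three steps.

(i) We define the near-critical window. Fix $L\ge4$, and for $k\ge L$ put
$$Y_k''=\{[-2w_{k-L+1},2w_{k-L+1}]\times\{0\}\to\mathbb Z\times\{m_k\}\}.$$
Then $P_{p_c}(Y_k'')\le a(k-L+2,k)\le Ca(k-L,k)$. Add to $A(k-L+1,k-1)$ a frame around $B_{k-L+1}$, and a frame around $B_{k-2}$ with its spine prolonged to height $m_k$. The result implies a translate of $Y_k''$. So $P_p(A(k-L+1,k-1))\le CP_p(Y_k'')$ for all $p\ge p_c$.

Let $\kappa_0=\min\{c_0,\inf_ka(k-L,k)\}>0$. Let $\tau_k$ be the largest $s$ such that
$$P_{p_c+s}(f)\le P_{p_c}(f)+\kappa_0\quad\text{for all }f\in\{Y_j,Y_j',Y_j'':j\le k\}.$$
The sequence $\tau_k$ is positive and nonincreasing. For $p\in[p_c,p_c+\tau_k]$, the pair $(p,k)$ is admissible and
\begin{equation}\label{eq:window}
P_p(A(j-L,j))\le P_p(A(j-L+1,j-1))\le Ca(j-L,j),\qquad L\le j\le k.
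\end{equation}
The constant $C$ does not depend on $L$. Multiplying over disjoint annuli and using Lemma \ref{lem:arm}(1), we get
\begin{equation}\label{eq:theta}
\theta(p_c+s)\preceq C^{k/L}a(0,k),\qquad s\le\tau_k.
\end{equation}
Proposition \ref{prop:dec}, \eqref{eq:window} and the monotonicity of $\Q_{p,t}$ in $p$ also give the following, for $k\ge k_0(\delta,L)$:
\begin{equation}\label{eq:crit}
\text{if $t\,\Pi_p^*(k)\ge b^{C_1\delta k}$ for some $p\in[p_c,p_c+\tau_k]$, then \eqref{eq:ann} holds.}
\end{equation}

(ii) We prove (1). At $s=\tau_k$, one of the inequalities defining $\tau_k$ is an equality. By the mean value theorem, Russo's formula and Lemma \ref{lem:russo}, there is $p\in[p_c,p_c+\tau_k]$ with
$$\Pi_p^*(k)\succeq b^{-3\delta k}/\tau_k.$$
Put $s=t^{1+\eps}$, and let $i$ be the largest $k\le i^*$ with $\tau_k\ge s$. It exists because $t$ is small. Since $i^*\le C\log(1/t)$, we can choose $\delta=\delta(\eps)$ so that $b^{(C_1+3)\delta i^*}\le t^{-\eps/2}$. For $i<k\le i^*$ we have $\tau_k<s$, and hence
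$$t\,\Pi^*_p(k)\succeq t^{-\eps}b^{-3\delta k}\ge t^{-\eps/2}b^{C_1\delta k}.$$
So \eqref{eq:crit} applies when $t$ is small. Lemma \ref{lem:prod} and \eqref{eq:theta} yield
$$Q_t(n)\preceq t^{-C/L}\frac{\alpha(n)^2}{a(0,i)}\preceq t^{-C/L}\frac{\alpha(n)^2}{\theta(p_c+s)}.$$
It remains to take $L\ge C/\eps$.

(iii) We prove (2). Let $\eta_0\in(0,1/2]$ be as in Proposition \ref{prop:piv}, and choose $\delta$ with $(C_1+4)\delta\le\eta_0$. That proposition and Lemma \ref{lem:russo} give
$$\Pi_{p_c}^*(k)\succeq b^{(2\eta_0-3\delta)k}/a(0,k).$$
Let $i$ be the least integer with $tb^{\eta_0i}\ge a(0,i)$. Then $1\le i\le i^*$. For $k\ge i$ we have $t\,\Pi^*_{p_c}(k)\succeq b^{(C_1+1)\delta k}$, so \eqref{eq:crit} applies after enlarging $k_0$. By Lemma \ref{lem:arm}(2), $tb^{\eta_0i}\ge cb^{-i/2}$, and therefore $b^i\ge c/t$. By the minimality of $i$,
$$a(0,i)\ge c\,a(0,i-1)\ge c\,tb^{\eta_0i}\ge c\,t^{1-\eta_0}.$$
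Lemma \ref{lem:prod} with $L$ large now gives (2), with $\eta=\eta_0/2$.
\end{proof}

\subsection{Hausdorff dimension}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
We first record the first and second moment bounds, as in \cite{HPS,SS}. An edge is open at some time of an interval of length $s$ with probability at most $p_c+s$. Hence
\begin{equation}\label{eq:first}
P(\T\cap[t,t+s]\ne\emptyset)\le\theta(p_c+s).
\end{equation}

Let $\T_n$ be the set of times at which $\{0\to n\}$ occurs. Almost surely $\T=\bigcap_n\overline{\T_n}$. Indeed, the boundary points of $\T_n$ are resampling times. At each such time, the configuration with the resampled edge made open has a law that is absolutely continuous with respect to $P_{p_c}$. So it has no infinite path, and the time lies outside $\overline{\T_n}$ for large $n$.

Suppose that $Q_t(n)\preceq t^{-\rho}\alpha(n)^2$ for small $t$. By monotonicity this extends to $t$ in any fixed bounded interval. Let $\mu$ be a probability measure on a compact subset $E$ of that interval. Apply the Cauchy--Schwarz inequality to $\mu(\T_n)$ and let $n\to\infty$. By compactness,
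\begin{equation}\label{eq:second}
P(\T\cap E\ne\emptyset)\succeq\Bigl(\iint|t-t'|^{-\rho}\,\mu(dt)\mu(dt')\Bigr)^{-1}.
\end{equation}

We next bound the exponents. By Theorem \ref{thm:corr}(2), we may use \eqref{eq:second} with $\rho=1-\eta$ and $\mu$ uniform on $[0,s]$. With \eqref{eq:first}, this gives $\theta(p_c+s)\succeq s^{1-\eta}$, so $\beta<1$. On the other hand, $\{0\to n\}$ depends on at most $Cn^2$ edges. So Lemma \ref{lem:arm} gives $\theta(p_c+s)\le Cn^{-c_1}+Csn^2$ for all $n$. Optimizing over $n$ shows that $\beta_*>0$.

We now prove (2). By Theorem \ref{thm:corr}(1) and the definition of $\beta$, the bound \eqref{eq:second} holds for every $\rho>\beta$. If $\dimH E>\beta$, choose $\rho\in(\beta,\dimH E)$. Frostman's lemma provides a measure $\mu$ with finite double integral, so $E$ is hit with positive probability. If $\dimH E<\rho<\beta_*$, then \eqref{eq:first} is $\preceq s^\rho$. Covering $E$ by intervals whose lengths have an arbitrarily small sum of $\rho$-th powers shows that $E$ is almost surely missed.

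It remains to prove (1). Let $0<\rho<\beta$. Then $\theta(p_c+s)\le s^\rho$ along a sequence $s\downarrow0$. Cover $[0,1]$ by $\lceil1/s\rceil$ intervals of length $s$. By \eqref{eq:first}, the expected number of them that meet $\T$ is at most $2s^{\rho-1}$. By Fatou's lemma, $\T\cap[0,1]$ has finite $(1-\rho)$-dimensional Hausdorff measure. By stationarity, $\dimH\T\le1-\beta$ almost surely.

Now let $\beta<\rho<1$, and let $E$ be the closure of the range over $[0,1]$ of an independent $\rho$-stable subordinator. Then $\dimH E=\rho$ almost surely \cite{BlG}. So (2) gives $P(\T\cap E\ne\emptyset)>0$. By \cite{Haw}, such a range almost surely misses every fixed Borel subset of $(0,\infty)$ of dimension less than $1-\rho$. Since $0\notin\T$ almost surely, we get $P(\dimH\T\ge1-\rho)>0$. The process $t\mapsto\dimH(\T\cap[t,\infty))$ is stationary and nonincreasing, hence constant. Thus $\dimH\T$ is invariant under time shifts, and it is deterministic by ergodicity. Letting $\rho\downarrow\beta$ completes the proof.
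\end{proof}

\appendix

\section{Crossings of general rectangles}\label{app:box}

Let $H_p(w,n)$ and $V_p(w,n)$ be the probabilities of a left-right crossing and of a vertical crossing of $[0,w]\times[0,n]$. We omit the subscript at $p_c$. By \cite[Theorem 1.3]{DTT}, there are integers $\bar w_n$ such that, for all large $n$,
\begin{equation}\label{eq:DTT}
\min\{H(3\bar w_n,n),V(\bar w_n,3n)\}\ge c,\qquad\max\{H(\bar w_n,3n),V(3\bar w_n,n)\}\le1-c.
\end{equation}

\begin{proof}[Proof of Proposition {\rm\ref{prop:box}}]
We suppress roundings, which affect only the constants. We split the proof into four steps.

(i) We extend \eqref{eq:DTT} at a single scale. Stack vertical crossings and join them by horizontal crossings in both directions. Likewise, arrange horizontal crossings in a staircase and join them by vertical crossings. The Harris inequality gives
\begin{equation}\label{eq:open}
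V(\bar w_n,ln)\ge c(l),\qquad H(2l\bar w_n,ln)\ge c(l),\qquad l\ge1.
\end{equation}
A vertical crossing of height $n$ either stays in a strip $[iw,(i+3)w]$ or crosses a strip $[iw,(i+1)w]$ horizontally. A similar statement holds for horizontal crossings, with the two directions exchanged. So, for any $p$ (see \cite[Section 2]{DTT}),
\begin{equation}\label{eq:closed}
H_p(w,3n)\vee V_p(3w,n)\le1-c\quad\Longrightarrow\quad H_p(w,ln)\vee V_p(lw,n)\le1-c(l).
\end{equation}

(ii) We compare the widths at different scales. Let $n$ be a large power of two, and let $Z_n$ be the largest $x$ such that $[0,x]\times[0,n]$ is crossed from left to right. By \eqref{eq:DTT}, $P(Z_n\ge3\bar w_n)\ge c$ and $P(Z_n\ge l\bar w_n)\le(1-c)^l$. So $\mu_n=E[Z_n]$ is comparable to $\bar w_n$.

If $\bar w_N\le l\bar w_n$, then \eqref{eq:closed} gives $c\le V(\bar w_N,3N)\le(1-c(l))^{N/n}$. Hence $\mu_N/\mu_n\to\infty$ uniformly as $N/n\to\infty$.

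For a bound in the other direction, let $y\in[0,Z_n]$ be the position of the rightmost site at height $n$ that can be reached from $\{0\}\times[0,n]$. Let $Z'$ be the largest $x$ such that $[y,y+x]\times[n,2n]$ is crossed from left to right. Then $Z'$ has the law of $Z_n$ and is independent of the edges below height $n$. Moreover, $Z_{2n}\le\max\{Z_n,y+Z'\}$. Therefore
$$\mu_{2n}\le2\mu_n-E[\min\{Z',Z_n-y\}].$$
Put $w=\bar w_{n/2}$, and fix $l$ with $P(3w\le Z_{n/2}\le lw)\ge c$. At the heights in $[n/2,n]$, forbid horizontal crossings of the strips $[w,2w]$ and $[lw,(l+1)w]$, and vertical crossings of the strip $[w,(l+1)w]$. This has probability at least $c$. Together with $3w\le Z_{n/2}\le lw$, it forces $y\le2w\le Z_n-w$. Also $P(Z'\ge w)\ge c$. Thus $\mu_{2n}\le2\mu_n-c\mu_{n/2}$. Since $\mu_n\le2\mu_{n/2}$, we obtain $\mu_{2n}\le(2-c)\mu_n$.

Take $b$ and $m_0$ to be large powers of two, and let $w_j$ be the even integer nearest to $\mu_{m_j}$. Then $4w_j\le w_{j+1}\le bw_j/2$.

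(iii) We treat $p=p_c$. Given $\lambda$, apply \eqref{eq:open} and \eqref{eq:closed} with $n=m_{j-r}$, where $r$ is large in terms of $\lambda$. We have $m_{j-r}=b^{-r}m_j$ and
$$b^{-r}w_j\le w_{j-r}\le4^{-r}w_j,\qquad w_{j-r}/m_{j-r}\ge2^rw_j/m_j.$$
So these two displays cover all the required shapes when $j\ge r$. The last inequality is the one needed for horizontal crossings of flat rectangles. For $j<r$, the upper bounds follow by closing a bounded number of edges.

(iv) We treat admissible pairs. A path realizing $Y_j$ crosses one of the strips $\pm[w_j,2w_j]$ horizontally, or it crosses $[-2w_j,2w_j]\times[0,3m_j]$ vertically. So $P_{p_c}(Y_j)\le1-c_2$ for some $c_2>0$. Using many disjoint strips, choose $x_0$ with $V(x_0w_j,3m_j)\ge1-c_2/8$ for all $j$. As for $Y_j$, there is $c_3>0$ with $P_{p_c}(Y_j')\le1-c_3$. Put $c_0=\min\{c_2,c_3\}/2$.

Let $(p,k)$ be admissible and $j\le k$. At the heights in $[0,3m_j]$, vertical crossings of the strips $[-x_0w_j,0]$ and $[0,x_0w_j]$ and a left-right crossing of their union together imply $Y_j$. Hence
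$$H_p(2x_0w_j,3m_j)\le1-c_2/4,\qquad V_p(6x_0w_j,m_j)\le P_p(Y_j')\le1-c_0.$$
For $j=0$ this shows that $p\le1-c$. The upper bounds now follow from \eqref{eq:closed} as in (iii), and the lower bounds follow by monotonicity.
\end{proof}

\section{Number of pivotal edges}\label{app:piv}

In this appendix $p=p_c$. We refine Menshikov's renewal argument \cite{Men} by a polynomial factor.

\begin{prop}\label{prop:piv}
There is $\eta_0\in(0,1/2]$ such that, for all large $k$, the expected number of pivotal edges for the event $\{[-w_k,w_k]\times\{0\}\to\mathbb Z\times\{m_k\}\}$ is at least $cb^{2\eta_0k}/a(0,k)$.
\end{prop}

The gain comes from the following estimate for paths that are confined by a wall.

\begin{lem}\label{lem:wall}
Fix an integer $\ell\ge1$, and let $\LL$ be a set of edges. Call a scale $j$ \emph{walled} if no edge of $\LL$ has an endpoint in $(\ell w_j,\infty)\times[-m_j,m_j]$. Let $h(l)$ be the probability of an open path in $\LL$ from $B_0$ to $\partial B_l$. If $N$ of the scales $j\le l$ are walled, then $h(l)\le C(\ell)e^{-c(\ell)N}a(0,l)$.
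\end{lem}

\begin{proof}
Let $F_j$ be the intersection of $A(0,l)$ with the event that defines $h(j)$. These events decrease in $j$, and they satisfy $P(F_l)=h(l)$ and $P(F_j)\le h(j)a(j,l)$.

Choose $r=r(\ell)$ large, and let $j\in[r,l-r]$ be walled. With $z$ as in Subsection \ref{sub:arm}, require the following three increasing events:
\begin{itemize}
\item an open path in $\LL$ from $B_0$ to $\partial B_{j-2}$;
\item an $\ell$-link at scale $j$;
\item an open path from $z+B_j$ to $z+\partial B_{l+1}$.
\end{itemize}
Together they imply $F_{j-2}$. In addition, forbid vertical crossings of $[-2w_j,\ell w_j]\times[m_j/2,m_j]$ and horizontal crossings of $[-2w_j,-w_j]\times[-m_j,m_j]$. These two conditions concern edges not used by the increasing events. They confine every open path in $\LL$ from $B_0$ to $[-2w_j,\ell w_j]\times[-m_j,m_j]$, so $F_{j+r}$ fails. By the Harris inequality and Lemma \ref{lem:arm},
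$$P(F_{j-2}\setminus F_{j+r})\ge c(\ell)h(j-2)a(j,l+1)\ge c(\ell)P(F_{j-2}).$$
Apply this along walled scales that are at least $r+2$ apart.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:piv}}]
Suppose that the event occurs. Let $\gamma$ be the rightmost path realizing it, and let $\gamma(s)$ be its site at height $s$. Let $\LL$ be the set of edges that lie weakly to the left of $\gamma$ and do not belong to it. Given $\gamma$, these edges are independent with parameter $p_c$. We split the proof into three steps.

(i) We show that $\gamma$ is usually a wall at many scales. Call $\gamma$ \emph{regular} if, for each $s$, at least $k/4$ of the scales $j\le k/2$ are walled for the translate $\LL-\gamma(s)$. If $\gamma(s)$ is slow at scale $j$ with $K=\ell$, then $j$ is walled. By \eqref{eq:fast} and a union bound over the sites and the sets of scales, the probability that $\gamma$ exists and is not regular is at most
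$$Cm_k^2\,2^k\,(Ce^{-c\ell})^{k/4}.$$
Fix $\ell$ so large that this tends to zero.

(ii) We construct pivotal edges. Let $G_s$ be the set of sites that can be reached by open paths in $\LL$, of length possibly zero, from the part of the source weakly to the left of $\gamma(0)$ or from $\gamma(0),\dots,\gamma(s)$. Suppose that $G_s$ contains no site of $\gamma$ above height $s$ and no site at height $m_k$. Then the edge from $\gamma(s)$ to $\gamma(s+1)$ is pivotal. Indeed, a crossing that avoided this edge would lie weakly to the left of $\gamma$. After its last visit to the source or to $\{\gamma(0),\dots,\gamma(s)\}$, it would follow $\LL$ until it reached a site of one of the two excluded kinds.

Put $s_{-1}=-1$. Given $s_r<m_k$, put $s_{r+1}=m_k$ if $G_{s_r+1}$ reaches height $m_k$. Otherwise let $s_{r+1}$ be the largest $s$ with $\gamma(s)\in G_{s_r+1}$.

In the second case, $s=s_{r+1}$ satisfies the condition above. This is clear if $s=s_r+1$. If $s>s_r+1$, let $\sigma$ be an open path in $\LL$ showing that $\gamma(s)\in G_{s_r+1}$. Consider an open path in $\LL$ that starts at $\gamma(u)$, where $s_r+1<u\le s$, and reaches height $s$. It is weakly to the right of $\sigma$ at height $u$ and weakly to the left of $\sigma$ at height $s$. So it meets $\sigma$. Hence $G_s$ and $G_{s_r+1}$ agree above height $s$, which proves the claim. Thus every $r\ge0$ with $s_r<m_k$ gives a different pivotal edge.

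(iii) We bound the increments. Let $r\ge0$ and $s_r<m_k$. Condition on a regular $\gamma$ and on the states of the edges of $\LL$ that start in $G_{s_r}$. This set is found by exploration, so the other edges of $\LL$ keep their law. By (ii), there is an open path in $\LL$ from $\gamma(s_r+1)$ to height $s_{r+1}$ that avoids $G_{s_r}$. Let $h$ be as in Lemma \ref{lem:wall} for $\LL-\gamma(s_r+1)$. Then the conditional mean of $s_{r+1}-s_r$ is at most $C\sum_{l\le k}m_lh(l)$.

By Lemma \ref{lem:arm}, $m_la(0,l)\le Cb^{-(k-l)/2}m_ka(0,k)$. We use $h(l)\le a(0,l)$ for $l\le k/2$, and Lemma \ref{lem:wall} with $N\ge k/4$ for $l>k/2$. This shows that the conditional mean is at most
$$Cb^{-2\eta_0k}m_k\,a(0,k)$$
for some $\eta_0\in(0,1/2]$.

By Proposition \ref{prop:box}, $\gamma$ exists with probability at least $c$. Given $\gamma$, the set $G_0$ stays below height $m_k/2$ with probability at least $c$. So, by (i), with probability at least $c$ the path $\gamma$ is regular and $s_0\le m_k/2$. On this event the increments $s_{r+1}-s_r$, $r\ge0$, add up to at least $m_k/2$. Taking expectations gives
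$$c\,m_k\le Cb^{-2\eta_0k}m_k\,a(0,k)\;E\bigl[\#\{r\ge0:s_r<m_k\}\bigr].$$
This proves the proposition.
\end{proof}

\end{document}
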